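\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Ine}{Ine}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\pr}{pr}

\title[Blow-ups and finite generation]{Blow-ups of surfaces and finite generation of automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when the stabilizer of a point in a geometrically finite group of automorphisms of a regular complex projective surface is geometrically finite. We deduce that every blow-up of a K3 or Enriques surface at distinct points outside the $(-2)$-curves has finitely presented automorphism group and finitely many real forms, and that on non-rational surfaces non-finite generation always comes from a rational curve with large inertia group.
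\end{abstract}

\maketitle

\section{Introduction}

All varieties are smooth and projective over $\C$, except that curves may be singular. A \emph{negative curve} on a surface $X$ is an irreducible curve $C$ with $C^2<0$. The group $\Aut(X)$ acts on the hyperbolic space of the N\'eron--Severi lattice. A subgroup is called \emph{geometrically finite} if it acts with finite kernel and with geometrically finite image. Such a group is finitely presented and has finitely many conjugacy classes of finite subgroups. The automorphism group of a K3 or Enriques surface is geometrically finite \cite[Theorem A]{Ki24}.

For $\Gamma\subset\Aut(X)$ and closed subsets $W$, $W_i$ of $X$, we write $\Dec(\Gamma,W_1,\dots,W_n)$ for the subgroup preserving every $W_i$, and $\Ine(\Gamma,W)$ for the subgroup fixing $W$ pointwise. The elements of $\Gamma$ which lift to the blow-up of a point $p$ form $\Dec(\Gamma,p)$. We call a negative curve $C$ through $p$ \emph{bad for $(\Gamma,p)$} if
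\begin{itemize}
\item $\Ine(\Gamma,C)$ contains an automorphism of positive entropy, and
\item the orbit of $p$ under $\Dec(\Gamma,C)$ is infinite.
\end{itemize}
A bad curve is always rational (Lemma \ref{lem:bad}). Our main result says that bad curves are the only obstruction to finiteness.

\begin{theorem}\label{thm1}
Let $X$ be a surface with $q(X)=0$, let $\Gamma\subset\Aut(X)$ be geometrically finite, and let $p\in X$ be any point.
\begin{enumerate}
\item $\Dec(\Gamma,p)$ is geometrically finite if and only if no curve is bad for $(\Gamma,p)$.
\item $\Dec(\Gamma,p)$ is finitely generated if and only if $\Dec(\Gamma,p,C)$ is finitely generated for every curve $C$ which is bad for $(\Gamma,p)$.
\end{enumerate}
\end{theorem}

The theorem can be iterated. Let $S$ be a K3 or Enriques surface and let
\begin{equation}\label{eq:tower}
Y=Y_m\to\dots\to Y_1\to Y_0=S
\end{equation}
be a sequence of blow-ups at points $p_i\in Y_i$. Put $\Gamma_0=\Aut(S)$, and let $\Gamma_{i+1}\subset\Aut(Y_{i+1})$ be the lift of $\Dec(\Gamma_i,p_i)$.

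\begin{theorem}\label{thm2}
\begin{enumerate}
\item Let $Y$ be the blow-up of a K3 or Enriques surface at finitely many distinct points, none of which lies on a $(-2)$-curve. Then $\Aut(Y)$ is geometrically finite, hence finitely presented, and $Y$ has finitely many real forms.
\item Let $Y$ be the blow-up of a K3 or Enriques surface $S$ at one point $p$. Then $\Aut(Y)$ is geometrically finite if and only if no $(-2)$-curve is bad for $(\Aut(S),p)$.
\item Let $Y$ be any non-rational surface such that $\Aut(Y)/\Aut^0(Y)$ is not finitely generated, or such that $Y$ has infinitely many real forms. Then $Y$ is of the form \eqref{eq:tower}, and for some $i$ there is a rational curve on $Y_i$ which is bad for $(\Gamma_i,p_i)$.
\end{enumerate}
\end{theorem}

Part of the argument works in higher dimension. We write $\mathbf B_+(N)$ for the augmented base locus of a real divisor class $N$.

\begin{theorem}\label{thm3}
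Let $X$ be a projective hyperk\"ahler manifold of one of the known deformation types. Let $Y$ be its blow-up at finitely many distinct points, none of which lies in $\mathbf B_+(N)$ for any nef and big class $N$. Then $\Aut(Y)$ is finitely presented and $Y$ has finitely many real forms.
\end{theorem}

\begin{remark}\label{rem1}
\begin{enumerate}
\item The points are not assumed to be general. If $S$ has no $(-2)$-curve, as for a general Enriques surface, Theorem \ref{thm2}\,(1) applies to every finite subset. In Theorem \ref{thm3} it suffices that the points lie on no rational curve, because the components of $\mathbf B_+(N)$ are uniruled \cite{BBP13}.
\item The $(-2)$-curves cannot be ignored. By \cite[Section 3]{DOYZ26}, there is a Kummer surface $S$ with a $(-2)$-curve $C$ whose inertia group is not finitely generated. This group is the stabilizer of a very general point of $C$.
\item Two questions are not settled here. We do not decide when $\Dec(\Gamma,p,C)$ is finitely generated for a bad curve $C$. Also, although Theorem \ref{thm1} applies to rational surfaces, it does not control those automorphisms of their blow-ups which move the exceptional curve.
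\end{enumerate}
\end{remark}

Lesieutre \cite{Le18} found the first projective variety with discrete, non-finitely generated automorphism group. Surfaces followed: birational to K3 surfaces in \cite{DO19}, birational to Enriques surfaces in the paper of Keum and Oguiso \cite{KO19}, which is our starting point, and rational in \cite{DOYZ26}. Each construction uses the action of a decomposition group on a rational curve. Theorem \ref{thm2}\,(3) shows that, for non-rational surfaces, this cannot be avoided. In the positive direction, it was known that a non-rational example must be a non-minimal surface birational to a K3 or Enriques surface (\cite{DO19,DGLOWY25}; see \cite[Theorems 1.4 and 1.5]{DOYZ26}). Oguiso \cite{Og19} proved finite generation for such blow-ups over $\overline{\mathbb F}_p$, $p$ odd, where all orbits are finite.

We replace the finiteness of orbits by Northcott's theorem. We show that the translates of $p$ which are seen along a geodesic between two points of an orbit of $\Dec(\Gamma,p)$ have bounded height, unless the geodesic is close to the wall of a negative curve through $p$. Heights with values in the Picard group go back to Baragar \cite{Ba96}. For one automorphism of positive entropy, the Northcott property of canonical heights is due to Silverman \cite{Si91} and, away from periodic curves on any surface, to Kawaguchi \cite{Ka08}. Cantat and Dujardin \cite{CD20} use it to study finite orbits. The idea of summing the errors of the height machine along a geodesic, with a separate estimate in the cusps, comes from the work of Filip and Tosatti \cite{FT21} on K3 surfaces. From group theory we use Hruska's description of geometrically finite subgroups (Theorem \ref{thm:qc}).

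\section{Preliminaries}\label{sect2}

In this section we collect the facts on hyperbolic geometry and on divisors that we need. In Sections \ref{sect2} and \ref{sect3}, $X$ is either a surface with $q(X)=0$ or a hyperk\"ahler manifold as in Theorem \ref{thm3}.

\subsection{Geometrically finite groups}\label{sub1}

Let $V=\Pic(X)\otimes\R$, with the intersection form or the Beauville--Bogomolov form. It has signature $(1,\dim V-1)$, and a nef class of positive square is big. Fix an ample class $o$ with $o^2=1$ and put
$$\HH=\{y\in V\mid y^2=1,\ y\cdot o>0\},\qquad \cosh d(y,y')=y\cdot y'.$$
An automorphism $g$ acts on $V$ by $g_*$, which we also write $g$. We use the Euclidean norm $\|v\|^2=2(v\cdot o)^2-v^2$. The operator norm then satisfies
$$\|g\|=e^{d(o,go)},\qquad go\cdot o\le\|g\|\le 2\,go\cdot o .$$
A \emph{segment} is a compact geodesic segment in $\HH$. Each point of the segment $[y,y']$ is of the form
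\begin{equation}\label{eq:convex}
\alpha y+\alpha' y',\qquad \alpha,\alpha'\ge0,\quad \alpha+\alpha'\le 1 .
\end{equation}

The groups below act on $\HH$ with finite kernel and discrete image. We use the following standard facts (see \cite{Bo93}, \cite{BH99}, \cite{SS92} and \cite[Sections 2 and 4]{Ki24}).
\begin{enumerate}
\item[(G1)] An elementary group, that is, one with finite limit set, is finitely generated, virtually abelian and geometrically finite. A non-elementary group contains a free group of rank two generated by loxodromic elements.
\item[(G2)] Geometrical finiteness is unchanged by passing to a subgroup or overgroup of finite index, or to an invariant hyperbolic subspace. A geometrically finite group is finitely presented and has finitely many conjugacy classes of finite subgroups.
\item[(G3)] Let $G$ be non-elementary. An infinite normal subgroup has the same limit set as $G$. A geometrically finite subgroup with the same limit set as $G$ has finite index.
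\end{enumerate}
On a surface, an automorphism is loxodromic exactly when it has positive entropy.

Let $\Gamma\subset\Aut(X)$ be geometrically finite and non-elementary. Let $\mathcal K\subset\HH$ be the closed convex hull of $\Gamma o$. It consists of nef classes and lies within bounded distance of the convex hull of the limit set. Hence there are a $\Gamma$-invariant family of pairwise disjoint open horoballs, centered at the parabolic points and missing $o$, and a constant $R$, such that every point of $\mathcal K$ outside these horoballs is within $R$ of $\Gamma o$. We call these points of $\mathcal K$ \emph{thick}. From now on, ``horoball'' means a member of this family. By disjointness, only finitely many horoballs meet a given bounded set.

\begin{theorem}[{\cite[Corollary 1.3 and condition QC-3 in Section 6]{Hr10}}]\label{thm:qc}
For a subgroup $\Delta\subset\Gamma$ the following are equivalent.
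\begin{enumerate}
\item $\Delta$ is geometrically finite.
\item The thick points of the segments with ends in $\Delta o$ lie within a uniformly bounded distance of $\Delta o$.
\item For every $r$, the points of such segments which are within $r$ of $\Gamma o$ lie within a uniformly bounded distance of $\Delta o$.
\end{enumerate}
\end{theorem}

Here (2) and (3) are Hruska's condition for one and for every choice of horoballs. By convexity of the distance function, (3) then also holds for segments whose ends are within a fixed distance of $\Delta o$.

\subsection{Nef classes and negative curves}\label{sub2}

The fixed boundary point of a parabolic automorphism is spanned by a nef integral class $F$ with $F^2=0$. The next result is known.

\begin{proposition}\label{prop:fib}
Let $g\in\Aut(X)$ be parabolic, with fixed class $F$. There is a fibration $\pi\colon X\to B$ such that a positive multiple of $F$ is the pull-back of an ample class, and $\pi\circ g^k=\pi$ for some $k\ge1$.
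\end{proposition}

For surfaces see \cite[Theorem 3.1]{CD21}; tori, which are the only exception there, are excluded by $q(X)=0$. For the known hyperk\"ahler types, nef isotropic classes are semiample, and the assertion on $g^k$ is Lo Bianco's theorem; see \cite[Section 3, in particular Theorem 3.6]{AV21}. Note that $\pi$ depends only on $F$.

Recall that $\mathbf B_+(N)$ is the intersection of the sets $\Supp E$ over all decompositions $N=A+E$ with $A$ an ample class and $E$ an effective $\R$-divisor. If $X$ is a surface and $N$ is nef and big, then $\mathbf B_+(N)$ is the union of the curves $C$ with $N\cdot C=0$ \cite[Section 1]{ELMNP06}. These are negative curves, by the Hodge index theorem.

\begin{lemma}\label{lem:curves}
Let $X$ be a surface and $r,L\ge0$. Only finitely many negative curves $C$ satisfy $y\cdot C\le L$ for some nef $y\in\HH$ with $d(y,o)\le r$.
\end{lemma}

\begin{proof}
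By compactness it suffices to treat $y$ near a fixed nef class $N\in\HH$. Write $N=A+E$ as above. For $y$ near $N$, the class $y-E-A/2$ is ample. So either $C\subset\Supp E$ or $A\cdot C\le2L$. This leaves finitely many classes, and a negative curve is determined by its class.
\end{proof}

\begin{lemma}\label{lem:dec}
Let $X$ be a surface, $G\subset\Aut(X)$ a geometrically finite group and $C$ a negative curve. Then $\Dec(G,C)$ is geometrically finite.
\end{lemma}

\begin{proof}
We may assume that $G$ is non-elementary. Let $y$ lie on a segment with ends in $\Dec(G,C)o$. Then $y\cdot C\le o\cdot C$ by \eqref{eq:convex}. If $d(y,go)\le r$ with $g\in G$, then $g^{-1}C$ lies in a finite set by Lemma \ref{lem:curves}. So $g$ lies in one of finitely many cosets $\Dec(G,C)g_i$, and $y$ is within $r+\max_i d(o,g_io)$ of $\Dec(G,C)o$. Now apply Theorem \ref{thm:qc}.
\end{proof}

\section{Heights along geodesics}\label{sect3}

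Throughout this section, $\Gamma\subset\Aut(X)$ is geometrically finite and non-elementary, $p\in X$, and
$$\Delta:=\Dec(\Gamma,p).$$

Since $\Gamma$ is finitely generated, there is a finitely generated field $K\subset\C$ over which $X$, $p$ and all elements of $\Gamma$ are defined. As $q(X)=0$, all line bundles are defined over $\overline K$. So are the fibrations of Proposition \ref{prop:fib}, and the divisors in the definition of $\mathbf B_+$ may be taken over $\overline K$.

We use Moriwaki's heights over $K$, for a fixed big polarization \cite{Mo00}. For a number field these are the usual Weil heights. They are additive and functorial up to bounded functions. The height of an effective divisor is bounded below outside its support. The height of an ample divisor is bounded below, and only finitely many points of $X(K)$ have such height below a given bound. Choosing heights for a basis of $V$, we obtain a map
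$$h\colon X(K)\to V$$
such that $x\mapsto D\cdot h(x)$ is a height for $D$, for every divisor $D$.

\begin{lemma}\label{lem:north}
A nef and big class $N$ has a neighborhood $U\subset V$ such that, for every $M$, the set
$$\{x\in X(K)\setminus\mathbf B_+(N)\mid N'\cdot h(x)\le M\ \text{for some}\ N'\in U\}$$
is finite.
\end{lemma}

\begin{proof}
Finitely many decompositions $N=A+E$ suffice to cut out $\mathbf B_+(N)$. So we may fix one and consider only $x\notin\Supp E$. Write $A=\sum a_iA_i$ with $a_i>0$, where the $A_i$ are ample divisors forming a basis of $V$. Let $U$ consist of the classes $\sum a_i'A_i+E$ with $a_i/2<a_i'<2a_i$. The functions $A_i\cdot h$ and $E\cdot h$ are bounded below outside $\Supp E$. Hence $A_1\cdot h$ is bounded above on the set in question, which is therefore finite.
\end{proof}

For $g\in\Gamma$ put
$$c(g):=\sup_{x\in X(K)}\|h(gx)-g\,h(x)\|.$$
This is finite by functoriality, and
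\begin{equation}\label{eq:cocycle}
c(gg')\le c(g)+\|g\|\,c(g').
\end{equation}
We need a bound which is uniform on $\Gamma$. The symbol $\lesssim$ means an inequality up to a constant factor independent of the group elements which vary.

\begin{proposition}\label{prop:error}
We have $c(g)\lesssim\|g\|$ for $g\in\Gamma$.
\end{proposition}

\begin{proof}
\emph{Step 1: the stabilizer $P$ of a horoball.} Let $F$ be the nef integral class at its center. The group $P$ is finitely generated and virtually abelian, and it acts on the definite space $F^\perp/\R F$ through a finite group, since it preserves a lattice there. By Proposition \ref{prop:fib}, it has a free abelian subgroup $P_0$ of finite index which acts trivially both on $F^\perp/\R F$ and on the base of the fibration $\pi$. By \eqref{eq:cocycle} it suffices to treat $P_0$. Fix finitely many generators of $P_0$, and let $u\in P_0$ have word length $k\ge 1$.

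For $w\in F^\perp$ we have $uw=w+\lambda_u(w)F$. The map $u\mapsto\lambda_u$ is a homomorphism from $P_0$ to a lattice in $(F^\perp/\R F)^*$. The vector $z=uo-o$ lies in $F^\perp$, and $z\cdot w=-\lambda_u(w)\,(o\cdot F)$ for $w\in F^\perp$. Hence
$$2\,uo\cdot o-2=-z^2=(o\cdot F)^2\,|\lambda_u|^2 ,$$
where $|\cdot|$ is the norm given by the definite form. The stabilizer of $o$ is finite, so $u\mapsto\lambda_u$ is injective. Thus $|\lambda_u|$ is comparable to $k$, and
\begin{equation}\label{eq:par}
\|u|_{F^\perp}\|\lesssim k,\qquad k^2\lesssim\|u\| .
\end{equation}

Adding a bounded function to $h$ changes $c(u)$ by $O(\|u\|)$. In this step we may therefore assume that $F\cdot h$ is the pull-back by $\pi$ of a function on the base, so that it is $P_0$-invariant. Then
$$b(u,x):=h(ux)-u\,h(x)\in F^\perp .$$
Write $u=s_1\cdots s_k$ as a word in the generators and their inverses. We have
$$b(u,x)=\sum_{j=1}^k s_1\cdots s_{j-1}\,b(s_j,\,s_{j+1}\cdots s_kx).$$
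The vectors $b(s_j,\cdot)$ are uniformly bounded and lie in $F^\perp$. So \eqref{eq:par} gives $c(u)\lesssim k^2\lesssim\|u\|$.

\emph{Step 2: the general case.} Let $\mathcal B$ be the finite set of horoballs meeting the ball of radius $R+2$ about $o$. Let $\Sigma$ be the set of $s\in\Gamma$ such that $d(o,so)\le2R+1$ or $s\mathcal B\cap\mathcal B\ne\emptyset$. It is the union of a finite set and finitely many cosets of stabilizers of horoballs. By Step 1 and \eqref{eq:cocycle}, $c(s)\lesssim\|s\|$ on $\Sigma$.

Let $g\in\Gamma\setminus\Sigma$, and let $\ell\colon[0,T]\to\HH$ be the unit speed segment from $o$ to $go$. Put $t_0=0$. Let $t_i$ be the first time $t\ge\min(t_{i-1}+1,T)$ at which $\ell(t)$ is thick, and stop when $t_n=T$. Choose $g_i\in\Gamma$ with $d(\ell(t_i),g_io)\le R$, taking $g_0=1$ and $g_n=g$. Put $s_i=g_{i-1}^{-1}g_i$.

If $t_i-t_{i-1}\le1$, then $s_i\in\Sigma$. Otherwise $\ell([t_{i-1}+1,t_i))$ lies in a single horoball $B$. Then $g_{i-1}^{-1}B$ and $g_i^{-1}B$ belong to $\mathcal B$, and again $s_i\in\Sigma$. Therefore
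$$c(g)\le\sum_{i=1}^n\|g_{i-1}\|\,c(s_i)\lesssim\sum_{i=1}^n e^{t_{i-1}}e^{t_i-t_{i-1}}\lesssim e^T=\|g\|,$$
because $t_i-t_{i-1}\ge1$ for $i<n$.
\end{proof}

The next proposition is the key to all three theorems.

\begin{proposition}\label{prop:key}
Let $y_j$ be points on segments with ends in $\Delta o$. Let $\gamma_j\in\Gamma$ be such that $d(y_j,\gamma_jo)$ is bounded, and assume that $d(y_j,\Delta o)\to\infty$. Then, after passing to a subsequence, the points $\gamma_j^{-1}p$ are pairwise distinct, the classes $\gamma_j^{-1}y_j$ converge to a nef and big class $N$, and
$$\gamma_j^{-1}p\in\mathbf B_+(N)\quad\text{for all } j.$$
\end{proposition}

\begin{proof}
We claim that there is $M\ge0$ such that
\begin{equation}\label{eq:main}
(\gamma^{-1}y)\cdot h(\gamma^{-1}p)\le M\,(\gamma^{-1}y)\cdot o
\end{equation}
for all $\gamma\in\Gamma$ and all $y$ on a segment with ends in $\Delta o$. Both sides are linear in $y$. So by \eqref{eq:convex} we may assume that $y=\delta o$ with $\delta\in\Delta$. Put $g=\delta^{-1}\gamma$ and $x=\gamma^{-1}p$. Then $gx=p$ and $\gamma^{-1}y=g^{-1}o$, so the left-hand side is
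$$o\cdot g\,h(x)\le o\cdot h(p)+c(g).$$
Since $1\le\|g\|\le2\,g^{-1}o\cdot o$, Proposition \ref{prop:error} proves the claim.

If $\gamma_j^{-1}p=\gamma_i^{-1}p$, then $\gamma_j\in\Delta\gamma_i$, and $\gamma_jo$ is within $d(o,\gamma_io)$ of $\Delta o$. For a given $i$ this happens for only finitely many $j$. So we may assume that the points $\gamma_j^{-1}p\in X(K)$ are distinct. The nef classes $N_j=\gamma_j^{-1}y_j$ lie in a compact subset of $\HH$, so we may assume that they converge to a nef class $N$ with $N^2=1$. By \eqref{eq:main}, the numbers $N_j\cdot h(\gamma_j^{-1}p)$ are bounded above. By Lemma \ref{lem:north}, only finitely many of the points lie outside $\mathbf B_+(N)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sect4}

In this section $X$ is a surface, and $\Gamma$ and $p$ are as in Theorem \ref{thm1}. We put $\Delta=\Dec(\Gamma,p)$. Let $\mathcal C$ be the set of negative curves through $p$, and put $\Delta_C=\Dec(\Gamma,p,C)$ for $C\in\mathcal C$. We first treat one curve.

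\begin{lemma}\label{lem:bad}
A curve $C\in\mathcal C$ is bad for $(\Gamma,p)$ if and only if $\Delta_C$ is not geometrically finite. A bad curve is rational.
\end{lemma}

\begin{proof}
Put $G=\Dec(\Gamma,C)$ and $I=\Ine(\Gamma,C)$. Then $I\subset\Delta_C\subset G$, the group $I$ is normal in $G$, and $G$ is geometrically finite by Lemma \ref{lem:dec}. If the orbit $Gp$ is finite, then $C$ is not bad, and $\Delta_C$ is geometrically finite by (G2).

Assume that $Gp$ is infinite. Then $p$ is a smooth point of $C$. The normalization of $C$ has infinitely many automorphisms preserving the pull-back of $\mathcal O_C(C)$, which has non-zero degree. So it is $\mathbb P^1$, and $\Delta_C/I$ is a subgroup of the solvable group of affine maps of $\C$.

If $\Delta_C$ is not geometrically finite, then it contains a free group of rank two by (G1). Hence $I$ is infinite. By (G3) it is non-elementary, so it contains a loxodromic element and $C$ is bad.

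Conversely, let $f\in I$ be loxodromic. If $G$ were elementary, $\langle f\rangle$ would have finite index in $G$ and $Gp$ would be finite. So $G$ is non-elementary. By (G3), the groups $I$, $\Delta_C$ and $G$ have the same limit set. Since $\Delta_C$ has infinite index in $G$, it is not geometrically finite, again by (G3).
\end{proof}

Geometrically finite groups are finitely generated. So Theorem \ref{thm1} follows from Lemma \ref{lem:bad} and the next statement.

\begin{theorem}\label{thm41}
\begin{enumerate}
\item $\Delta$ is geometrically finite if and only if every $\Delta_C$, $C\in\mathcal C$, is.
\item $\Delta$ is finitely generated if and only if every $\Delta_C$, $C\in\mathcal C$, is.
\end{enumerate}
\end{theorem}

This is clear if $\Gamma$ is elementary. We assume that it is not, and use the results of Sections \ref{sect2} and \ref{sect3}. The first lemma shows that a segment cannot leave the wall of a negative curve deep inside a cusp.

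\begin{lemma}\label{lem:cusp}
There is $L_0\ge1$ such that for each $L>L_0$ there is $r$ with the following property. Let $\ell$ be a segment with ends in $\Gamma o$ and $C$ a negative curve. Suppose that $y_0\cdot C\le L$ for some thick point $y_0\in\ell$. Then every $y\in\ell$ with $y\cdot C=L$ is within $r$ of $\Gamma o$.
\end{lemma}

\begin{proof}
Consider a horoball $B$ with center $F$, a negative curve $C$ with $F\cdot C=0$, and a point $z\in\mathcal K\cap\partial B$. The point $z$ is thick, so after applying an element of $\Gamma$ we have $d(z,o)\le R$. There are then finitely many possibilities for $B$. There are also finitely many for $C$, which is a component of a reducible fiber of the fibration defined by $F$. Hence $z\cdot C\le L_0$ for a constant $L_0\ge1$ independent of $B$, $C$ and $z$.

Now let $L>L_0$, and let $\ell$, $C$, $y_0$, $y$ be as in the statement. If $y$ is thick there is nothing to prove. So let $y$ lie in a horoball $B$ with center $F$. Then $y$ lies between two points of $\ell\cap\partial B$. If $F\cdot C=0$, then \eqref{eq:convex} gives $y\cdot C\le L_0$, which is false. Thus $F\cdot C>0$.

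Let $z$ be the point of $\partial B$ between $y_0$ and $y$. Then $z\cdot C\le L$ by \eqref{eq:convex}. Applying an element of $\Gamma$, we may assume that $d(z,o)\le R$. By Lemma \ref{lem:curves}, there are finitely many possibilities for $(B,C)$. When $y'$ tends to infinity in $B$, the class $y'/(y'\cdot o)$ tends to $F/(F\cdot o)$, and so $y'\cdot C\to\infty$. Hence for each pair the set $\{y'\in B\mid y'\cdot C=L\}$ is bounded. This bounds $d(y,o)$.
\end{proof}

Given $L$, a segment $\ell$ with ends in $\Delta o$, and $C\in\mathcal C$, put
$$\ell_C:=\{y\in\ell\mid y\cdot C\le L\}.$$
By \eqref{eq:convex} this is a subsegment, possibly empty.

\begin{proposition}\label{prop:ends}
For each $L>L_0$ there is $\mu$ such that, for every segment $\ell$ with ends in $\Delta o$, the following points are within $\mu$ of $\Delta o$:
\begin{enumerate}
\item the thick points of $\ell$ which lie in no $\ell_C$, $C\in\mathcal C$;
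\item the ends of each $\ell_C$, $C\in\mathcal C$, which contains a thick point.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose not. Then there are points $y_j$, all of the same type, with $0<d(y_j,\Delta o)\to\infty$. In type (2), $y_j$ is not an end of its segment, so $y_j\cdot C_j=L$ for the corresponding $C_j\in\mathcal C$. By thickness in type (1), and by Lemma \ref{lem:cusp} in type (2), there are $\gamma_j\in\Gamma$ with $d(y_j,\gamma_jo)$ bounded.

Apply Proposition \ref{prop:key}. After passing to a subsequence, the points $\gamma_j^{-1}p$ are distinct and lie on one negative curve $D$ with $N\cdot D=0$, where $N=\lim\gamma_j^{-1}y_j$. Thus
$$\gamma_jD\in\mathcal C,\qquad y_j\cdot\gamma_jD\to0 .$$
In type (1) this is already a contradiction. In type (2) it shows that $\gamma_j^{-1}C_j\ne D$ for large $j$. The curves $\gamma_j^{-1}C_j$ form a finite set by Lemma \ref{lem:curves}. So the points $\gamma_j^{-1}p\in D\cap\gamma_j^{-1}C_j$ form a finite set, a contradiction.
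\end{proof}

\begin{proof}[Proof of Theorem \ref{thm41}]
Fix $L>L_0$ and take $\mu$ from Proposition \ref{prop:ends}. Let $\mathcal D$ be the set of $D\in\mathcal C$ such that $y\cdot D\le L$ for some nef $y\in\HH$ with $d(y,o)\le\mu$. It is finite by Lemma \ref{lem:curves}. The set
$$\Sigma_1:=\{\delta\in\Delta\mid\delta\mathcal D\cap\mathcal D\ne\emptyset\}$$
is therefore a finite union of cosets $\Delta_D\,\sigma$ with $D\in\mathcal D$. Suppose that two points $a,b$ of the same $\ell_C$ are within $\mu$ of $\delta_ao$ and $\delta_bo$ respectively, where $\delta_a,\delta_b\in\Delta$. Then $\delta_a^{-1}C$ and $\delta_b^{-1}C$ belong to $\mathcal D$, so
\begin{equation}\label{eq:transport}
\delta_a^{-1}\delta_b\in\Sigma_1 .
\end{equation}

\emph{Proof of (1).} The ``only if'' part is Lemma \ref{lem:dec}. Assume that all the $\Delta_C$ are geometrically finite. Let $y$ be a thick point of a segment $\ell$ with ends in $\Delta o$. By Theorem \ref{thm:qc} it suffices to bound $d(y,\Delta o)$. By Proposition \ref{prop:ends}, we may assume that $y\in\ell_C=[a,b]$, with $a$, $b$, $\delta_a$, $\delta_b$ as above. By \eqref{eq:transport}, $\delta_a^{-1}\delta_b$ lies in one of the finitely many cosets $\Delta_D\sigma$. Both ends of $\delta_a^{-1}\ell_C$ are then within $\mu+d(o,\sigma o)$ of $\Delta_Do$. Apply Theorem \ref{thm:qc}\,(3), and the comment after it, to $\Delta_D$. We find that the thick point $\delta_a^{-1}y$ is within a uniformly bounded distance of $\Delta_Do$. This bounds $d(y,\Delta o)$.

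\emph{Proof of the ``if'' part of (2).} Let $\mathcal B$ be the finite set of horoballs meeting the ball of radius $\mu+1$ about $o$. Put
$$\Sigma_2:=\{\delta\in\Delta\mid\delta\mathcal B\cap\mathcal B\ne\emptyset\},\qquad \Sigma_3:=\{\delta\in\Delta\mid d(o,\delta o)\le2\mu+1\}.$$
The set $\Sigma_3$ is finite, and $\Sigma_2$ is a finite union of cosets of elementary groups. If the groups $\Delta_D$ are finitely generated, then so is the group $\Delta'$ generated by $\Sigma_1\cup\Sigma_2\cup\Sigma_3$. We show that $\Delta'=\Delta$.

Let $\delta\in\Delta$ and $\ell=[o,\delta o]$. Let $Z\subset\ell$ be the closed set of points within $\mu$ of $\Delta o$. There is a finite chain of points of $Z$ from $o$ to $\delta o$ in which two consecutive points $a,b$ either are at distance at most $1$, or are the ends of a component of $\ell\setminus Z$. For each point $a$ of the chain choose $\delta_a\in\Delta$ with $d(a,\delta_ao)\le\mu$, taking $1$ for the first and $\delta$ for the last. It suffices to show that $\delta_a^{-1}\delta_b\in\Delta'$ for consecutive $a,b$.

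If $d(a,b)\le1$, this element lies in $\Sigma_3$. Otherwise $(a,b)$ is a component of $\ell\setminus Z$. If it contains no thick point, then it lies in one horoball, and the element lies in $\Sigma_2$. If it contains a thick point, then by Proposition \ref{prop:ends} that point lies in some $\ell_C$ with ends in $Z$. Hence $[a,b]\subset\ell_C$, and \eqref{eq:transport} applies.

\emph{Proof of the ``only if'' part of (2).} Assume that $\Delta$ is finitely generated and fix $C\in\mathcal C$. Since $L>L_0$ was arbitrary, we may assume that $L\ge2\,o\cdot C$. Put $e=\sqrt{-C^2}$, and let
$$\pr\colon\HH\to\HH\cap C^\perp$$
be the nearest point projection. It is $1$-Lipschitz, and $\sinh d(y,\pr y)=(y\cdot C)/e$ for nef $y$. We claim that $\pr(\Delta o)$ lies within a bounded distance of $\Delta_Co$.

Let $\delta\in\Delta$, and let $\ell\colon[0,T]\to\HH$ be the unit speed segment from $o$ to $\delta o$. Then $\ell_C=\ell([0,t_0])$ for some $t_0$, and it contains the thick point $o$. By Proposition \ref{prop:ends}, $\ell(t_0)$ is within $\mu$ of $\delta'o$ for some $\delta'\in\Delta$. Since $\delta'^{-1}C\in\mathcal D$, the element $\delta'$ lies in one of finitely many cosets $\Delta_C\sigma$. So $\ell(t_0)$, and hence $\pr\ell(t_0)$, is within a uniformly bounded distance of $\Delta_Co$.

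Suppose that $t_0<T$. The function $\varphi(t)=\ell(t)\cdot C$ satisfies $\varphi''=\varphi>0$, $\varphi(0)\le L/2$ and $\varphi(t_0)=L$. For $t\ge t_0$ we therefore have $\varphi'(t)>0$ and
$$\varphi'(t)^2\ge\varphi(t)^2-\varphi(0)^2\ge\tfrac34\,\varphi(t)^2 .$$
Thus $\varphi(t)\ge L\exp((t-t_0)/2)$. The speed of $\pr\circ\,\ell$ at time $t$ is at most
$$\frac1{\cosh d(\ell(t),\pr\ell(t))}\le\frac{e}{\varphi(t)} .$$
Integrating, we get $d(\pr\ell(t_0),\pr(\delta o))\le2e/L$. This proves the claim.

Hence there are a constant $\nu$ and a map $\tau\colon\Delta\to\Delta_C$, equal to the identity on $\Delta_C$, such that $d(\tau(\delta)o,\pr(\delta o))\le\nu$ for all $\delta$. Let $s$ run over a finite symmetric generating set of $\Delta$. The element $\tau(\delta)^{-1}\tau(\delta s)$ moves $o$ by at most $2\nu+d(o,so)$, so these elements form a finite subset of $\Delta_C$. They generate $\Delta_C$: if $\eta=s_1\cdots s_n\in\Delta_C$, then
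$$\eta=\prod_{i=1}^n\tau(s_1\cdots s_{i-1})^{-1}\,\tau(s_1\cdots s_i).$$
Theorems \ref{thm41} and \ref{thm1} are proved.
\end{proof}

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}\label{sect5}

We begin with the passage from geometrical finiteness to real forms. Real forms of $Y$ correspond to $\Aut(Y)$-conjugacy classes of antiholomorphic involutions.

\begin{lemma}\label{lem:real}
Let $Y\to X$ be the morphism \eqref{eq:tower}, with $X=S$, or the blow-up of a hyperk\"ahler manifold at distinct points. Then $\Aut(Y)$ is a subgroup of $\Aut(X)$. If this subgroup is geometrically finite, then $Y$ has finitely many real forms.
\end{lemma}

\begin{proof}
Let $G$ be the group of holomorphic and antiholomorphic automorphisms of $Y$. It contains $\Aut(Y)$ with index at most two. The unique member of $|2K_Y|$ is supported exactly on the exceptional locus, so $G$ descends to $X$. Let an antiholomorphic element $g$ act on $V$ by $-g_*$. Then $G$ preserves the ample cone and the quadratic form; in the hyperk\"ahler case the latter follows from the Fujiki relation. So $G$ acts on $\HH$ with finite kernel and discrete image. By (G2) it has finitely many conjugacy classes of involutions. Each is a union of at most two $\Aut(Y)$-conjugacy classes.
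\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For any sequence \eqref{eq:tower}, the group $\Aut(Y)$ permutes the irreducible exceptional curves of $Y\to S$. The kernel of this action descends to every $Y_i$ and fixes every $p_i$. Hence $\Gamma_m$ has finite index in $\Aut(Y)$. By (G2), it does not matter on which of $Y_0,\dots,Y_i$ we test the geometrical finiteness of $\Gamma_i$. Recall that $\Gamma_0$ is geometrically finite, and that the negative curves of $S$ are its $(-2)$-curves.

(1) Apply Theorem \ref{thm1}\,(1) on $S$ to the given points one after another. No negative curve passes through them, so the subgroup of $\Aut(S)$ fixing all of them is geometrically finite. Hence so is $\Aut(Y)$, and Lemma \ref{lem:real} applies.

(2) Here $\Aut(Y)=\Dec(\Aut(S),p)$, so this is Theorem \ref{thm1}\,(1).

(3) By \cite[Theorems 1.4\,(iii) and 1.5\,(iii)]{DOYZ26}, which summarize results of \cite{DO19} and \cite{DGLOWY25} among others, $Y$ is birational to a K3 or Enriques surface. So it is of the form \eqref{eq:tower}. Suppose that no $(\Gamma_i,p_i)$ has a bad curve. By Theorem \ref{thm1}\,(1) and induction, $\Gamma_m$ is geometrically finite, and hence so is $\Aut(Y)$. Then $\Aut(Y)$ is finitely generated, and $Y$ has finitely many real forms by Lemma \ref{lem:real}. This contradicts the assumption. The bad curve is rational by Lemma \ref{lem:bad}.
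\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The group $\Aut(X)$ is geometrically finite \cite[Theorem A]{Ki24}. By induction on the number of points, (G2) and Lemma \ref{lem:real}, it suffices to prove the following: if $\Gamma\subset\Aut(X)$ is geometrically finite and $p$ is one of the given points, then $\Delta=\Dec(\Gamma,p)$ is geometrically finite.

We may assume that $\Gamma$ is non-elementary. If $\Delta$ is not geometrically finite, Theorem \ref{thm:qc} gives thick points $y_j$ on segments with ends in $\Delta o$ such that $d(y_j,\Delta o)\to\infty$. Proposition \ref{prop:key} then gives $\gamma\in\Gamma$ and a nef and big class $N$ with $\gamma^{-1}p\in\mathbf B_+(N)$. Thus $p\in\mathbf B_+(\gamma N)$, contrary to the assumption.
\end{proof}

\end{document}
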